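\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,mathrsfs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bmz}{\bm{\zeta}}
\newcommand{\bme}{\bm{\eta}}
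\newcommand{\dz}{\partial^{\zeta}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Pathwise Stochastic Control under Minimal Coercivity,\\ with an Application to Robust Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a control acts on the coefficient of a rough signal, its variation has to be penalised to keep the value finite. We determine exactly how much penalisation is needed in the framework of Allan and Cohen. If the running cost grows at least linearly in the speed of the control then, for drivers of arbitrary roughness, the value function is finite, is locally Lipschitz in the driver, and is the unique viscosity solution of the rough HJB equation in an intrinsic sense. Otherwise there are smooth data for which the problem degenerates, already for scalar Brownian noise. We also find the optimal exponent in the underlying bound for rough integrals, and obtain a uniqueness theorem for robust Kalman--Bucy filtering.
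\end{abstract}

\section{Introduction}

In stochastic optimal control one steers a noisy system so as to make an expected cost small. In \emph{pathwise} stochastic control the noise is frozen first, and one optimises separately for each realisation. This point of view goes back to Davis and Burstein \cite{DB}. Lions and Souganidis \cite{LS} proposed to describe the resulting value function by a stochastic Hamilton--Jacobi--Bellman (HJB) equation, and Buckdahn and Ma \cite{BM} gave such a description for Brownian noise. Diehl, Friz and Gassiat \cite{DFG} modelled the frozen noise by a deterministic rough path $\bmz$, an approach extended to rough stochastic equations by Friz, L\^e and Zhang \cite{FLZ}. These theories keep the control out of the coefficient of the frozen noise. As explained in \cite{DFG}, a controller with free access to that coefficient could exploit every oscillation of a path of infinite variation.

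Allan and Cohen \cite{AC} admitted a control $\gamma$ in this coefficient by charging for its derivative. They considered the dynamics
\begin{equation}\label{eq:dyn}
\rd X_s=b(X_s,\gamma_s)\,\rd s+\lambda(X_s,\gamma_s)\,\rd\bmz_s,\qquad \rd\gamma_s=h(\gamma_s,u_s)\,\rd s,
\end{equation}
with $(X_t,\gamma_t)=(x,a)$, and the value function
\begin{equation}\label{eq:value}
v(t,x,a)=\inf_u\bigg\{\int_t^Tf(X_s,\gamma_s,u_s)\,\rd s+\int_t^T\psi(X_s,\gamma_s)\,\rd\bmz_s+g(X_T,\gamma_T)\bigg\}.
\end{equation}
Their main theorem \cite[Theorem~3.14]{AC} concerns $\frac1p$-H\"older geometric rough paths with $p\in[2,3)$. It assumes that, for some $\delta\ge1$, the speed $|h|$ is $o(|u|^\delta)$ while $f$ grows faster than $|u|^{2(1+p)\delta}$. It concludes that $v$ solves a rough HJB equation, in the sense that $v$ is the limit of the solutions with smooth drivers. In the model case $h=u$, $f=\ve|u|^r$, this requires $r>2(1+p)$, and so $r>6$ for Brownian noise. Allan and Cohen did not expect their exponent to be sharp. Cass, Crisan and Iannucci \cite{CCI} have since treated all non-integer $p\ge2$, with $u$ a fractional derivative of $\gamma$. Their hypotheses include $r>p\lfloor p\rfloor$, which is $r>4$ for Brownian noise. A familiar linear example suggests that much less is needed.

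\begin{example}[Proportional transaction costs]
An insider who knows a continuous price path $\zeta$ holds a position $\gamma$ with $|\gamma|\le1$, and pays $\ve$ times its total variation $\|\gamma\|_1$. For any smooth $\eta$, integration by parts gives
$$\int_0^T\gamma_s\,\rd\zeta_s\le\int_0^T|\dot\eta_s|\,\rd s+\big(2+\|\gamma\|_1\big)\|\zeta-\eta\|_\infty.$$
Choosing $\eta$ within $\ve$ of $\zeta$, we see that the net profit is bounded, however small $\ve>0$ is. See \L ochowski \cite{Loc} for finer estimates of this type.
\end{example}

This argument is not available for \eqref{eq:dyn}, where $X$ is as rough as $\zeta$. We will show that linear growth is nevertheless the exact threshold. Our main result, Theorem~\ref{thm:main}, states that for every $p>1$ the problem is nondegenerate for all $b,\lambda,\psi,g$ and all drivers of finite $p$-variation \emph{if and only if}
\begin{equation}\label{eq:L}
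\sup_u\frac{|h(0,u)|}{1+|f(0,0,u)|}<\infty.
\end{equation}
In the model case this means $r\ge1$, whatever the roughness. Sufficiency comes from a bound on the rough integral of order $\|\gamma\|_q^{q(1-1/p)}$, in terms of the $q$-variation of the control. This exponent is optimal. For $q=\frac p2$ it replaces the power $2(1+p)$ of \cite[Lemma~3.1]{AC} by $\frac{p-1}2$. The proof uses greedy partitions, as in Cass, Litterer and Lyons \cite{CLL}. Friz, Song, Zhang and Zhang \cite{FSZZ} have also used such partitions for equations with a forcing term of finite variation.

We also strengthen the sense in which the HJB equation is solved. Chakraborty, Honnappa and Tindel \cite{CHT} point out that a definition by approximation leaves open what the limiting equation means, and whether it has only one solution. They answer these questions using test functions and rough flows, for bounded costs and an uncontrolled noise coefficient. We prove a comparison principle for \eqref{eq:dyn}--\eqref{eq:value} under \eqref{eq:L} alone, with no additional smoothness of $\lambda$ or $\psi$. Our test functions come from the flow transformation of \cite{LS} and of Caruana, Friz and Oberhauser \cite{CFO}. At the threshold the Hamiltonian can be infinite and the terminal condition must be relaxed, as is known for classical unbounded control problems; see Rampazzo and Sartori \cite{RS}. The proof approximates the value function by regular subsolutions, an idea from the duality theory of Fleming and Vermes \cite{FlV} and Vinter \cite{Vin}. We do not treat the fractional dynamics of \cite{CCI}, or equations of second order.

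Section~\ref{sec:prelim} recalls what we need from rough path theory and proves the growth estimate. Section~\ref{sec:control} treats the control problem. In Section~\ref{sec:filter} we apply the comparison principle to the robust filter of \cite{AC}. Two routine proofs are deferred to the Appendix.

\section{Rough path preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $T>0$ and $p>1$, and let $N=\lfloor p\rfloor$. We write $Z_{s,t}=Z_t-Z_s$, and $\|\cdot\|_{q;I}$ for the $q$-variation over an interval $I$, which is omitted when clear. The space $C_b^{N+1}$ consists of the $C^{N+1}$ functions which are bounded together with their derivatives up to order $N+1$. Constants $C$ may change from line to line.

Let $\sC^p$ be the space of continuous weakly geometric rough paths $\bmz=(\zeta^{(1)},\dots,\zeta^{(N)})$ over $\R^d$ of finite $p$-variation on $[0,T]$; see \cite{FV}. We set
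$$\omega_\zeta(I)=\sum_{j=1}^N\|\zeta^{(j)}\|_{p/j;I}^{p/j},\qquad\varrho_{p;I}(\bmz,\bme)=\sum_{j=1}^N\|\zeta^{(j)}-\eta^{(j)}\|_{p/j;I}.$$
The function $\omega_\zeta$ is superadditive, is continuous in the endpoints of $I$, and vanishes on points. A subset of $\sC^p$ is \emph{bounded} if $\omega_\zeta([0,T])$ is bounded on it. Paths of finite variation are lifted by their iterated integrals, and scalar paths by $\zeta^{(j)}_{s,t}=\zeta_{s,t}^j/j!$. Every $\bmz\in\sC^p$ is the uniform limit of a bounded sequence of lifts of smooth paths.

\subsection{Rough differential equations with forcing}

Let $1\le q\le p$ with $\frac1p+\frac1q>1$, let $H\colon[0,T]\to\R^n$ be continuous and of finite $q$-variation, and consider
\begin{equation}\label{eq:RDE}
\rd Z_s=\rd H_s+V(Z_s)\,\rd\bmz_s.
\end{equation}
We rely on the following standard results.

\begin{proposition}[Sections 11.2 and 12.1 in \cite{FV}]\label{prop:FV}
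Let $V\in C_b^{N+1}$ and $\bmz\in\sC^p$.
\begin{enumerate}[(i)]
\item On any interval $I$, equation \eqref{eq:RDE} has a unique solution with a given initial value $z$. It is the uniform limit of the classical solutions whenever $\bmz$ and $H$ are approximated uniformly by (lifts of) paths of finite variation, with bounded $p$- and $q$-variation respectively. If $Z'$ is the solution with data $(z',\bme,H')$, and $\omega_\zeta(I),\omega_\eta(I),\|H\|_{q;I},\|H'\|_{q;I}\le L$, then
\begin{equation}\label{eq:lip}
\|Z-Z'\|_{\infty;I}\le C\big(|z-z'|+\varrho_{p;I}(\bmz,\bme)+\|H-H'\|_{q;I}\big),
\end{equation}
where $C$ depends only on $V,p,q$ and $L$.
\item For $H=0$, the solutions started from $y$ at time $0$ form a flow of $C^1$ diffeomorphisms $y\mapsto\phi_t(y)$. The maps $\phi_t,\phi_t^{-1}$ and their spatial derivatives are jointly continuous in time and space, and converge locally uniformly under the above approximations.
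\end{enumerate}
\end{proposition}

For $\psi\in C_b^{N+1}$, we define $\int\psi(Z)\,\rd\bmz$ as the additional component of the solution with coefficient $(V,\psi)$ and forcing $(H,0)$. By approximation, it agrees with the integral used in \cite{AC}, and $\int_s^tV(Z)\,\rd\bmz=Z_{s,t}-H_{s,t}$.

\begin{theorem}\label{thm:growth}
Let $V,\psi\in C_b^{N+1}$. There is a constant $C$, depending only on $V,\psi,p$ and $q$, such that every solution of \eqref{eq:RDE} on $I=[s,t]$ satisfies
\begin{equation}\label{eq:growth}
|Z_{s,t}-H_{s,t}|+\bigg|\int_s^t\psi(Z)\,\rd\bmz\bigg|\le C\,\omega_\zeta(I)^{\frac1p}\Big(1+\omega_\zeta(I)+\|H\|_{q;I}^q\Big)^{1-\frac1p}.
\end{equation}
\end{theorem}

\begin{proof}
It suffices to bound the integral, as the first term is the case $\psi=V$. The function $\bar\omega=\omega_\zeta+\|H\|_q^q$ is continuous and superadditive. We can therefore divide $I$ into consecutive intervals $I_1,\dots,I_\ell$ with $\bar\omega(I_i)=1$ for $i<\ell$ and $\bar\omega(I_\ell)\le1$, and then $\ell\le1+\bar\omega(I)$.

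On $I_i$, compare $(Z,\int\psi(Z)\,\rd\bmz)$ with the solution which has the same initial value and the same forcing, but is driven by the constant path. For that solution the integral vanishes. Thus \eqref{eq:lip}, with $L=1$, gives
$$\bigg|\int_{I_i}\psi(Z)\,\rd\bmz\bigg|\le C\sum_{j=1}^N\omega_\zeta(I_i)^{\frac jp}\le CN\omega_\zeta(I_i)^{\frac1p}.$$
By H\"older's inequality, $\sum_i\omega_\zeta(I_i)^{1/p}\le\omega_\zeta(I)^{1/p}\ell^{1-1/p}$.
\end{proof}

\begin{remark}\label{rem:littleo}
If $\bmz$ is a $\varrho_p$-limit of smooth paths, then the integral is even $o(\|H\|_q^{q(1-1/p)})$ as $\|H\|_q\to\infty$. Indeed, for smooth $\eta$ put $\omega'(I)=\sum_j\|\zeta^{(j)}-\eta^{(j)}\|_{p/j;I}^{p/j}$. Then $\omega_\zeta(I_i)^{1/p}\le C(\|\eta\|_{1;I_i}+\omega'(I_i)^{1/p})$. The sum over $i$ is at most $C(\|\eta\|_1+\omega'(I)^{1/p}\ell^{1-1/p})$, and $\omega'(I)$ can be made arbitrarily small.
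\end{remark}

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:drift}
Let $V,\psi\in C_b^{N+1}$. Let $G_s(z)$ be measurable in $s\in[t,r]$, bounded by $m_s$, and $m_s$-Lipschitz in $z$, where $\int_t^rm_s\,\rd s\le M$. For each $z$ there is a unique $Z$ with $Z_t=z$ which solves \eqref{eq:RDE} with $\dot H_s=G_s(Z_s)$. If $Z'$ corresponds to data $(z',\bme,G')$ with the same $m$, then
$$\|Z-Z'\|_\infty+\bigg|\int_t^r\!\psi(Z)\,\rd\bmz-\int_t^r\!\psi(Z')\,\rd\bme\bigg|\le C\bigg(|z-z'|+\varrho_p(\bmz,\bme)+\int_t^r\!|G_s-G'_s|(Z_s)\,\rd s\bigg),$$
where $C$ depends only on $V,\psi,p,M$ and a bound for $\omega_\zeta$ and $\omega_\eta$.
\end{lemma}

\begin{lemma}\label{lem:flow}
Let $V,\psi\in C_b^{N+1}$ and $\Psi_t(y)=\int_0^t\psi(\phi_s(y))\,\rd\bmz_s$. Then $\Psi$ and $\nabla\Psi$ are jointly continuous. If $Z$ solves \eqref{eq:RDE} with $H$ absolutely continuous, then $Y_s=\phi_s^{-1}(Z_s)$ is absolutely continuous, and
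$$\dot Y_s=D\phi_s(Y_s)^{-1}\dot H_s,\qquad\int_t^r\psi(Z)\,\rd\bmz=\Psi_r(Y_r)-\Psi_t(Y_t)-\int_t^r\nabla\Psi_s(Y_s)\cdot\dot Y_s\,\rd s.$$
\end{lemma}

\section{Pathwise optimal control}\label{sec:control}

\subsection{The degeneracy threshold}

Let $U$ be a finite dimensional normed space, and let $\cU$ be the set of bounded measurable $u\colon[0,T]\to U$. With $z=(x,a)\in\R^n$, $Z=(X,\gamma)$, $F=(b,h)$ and $V=(\lambda,0)$, the dynamics \eqref{eq:dyn} become
\begin{equation}\label{eq:Z}
\rd Z_s=F(Z_s,u_s)\,\rd s+V(Z_s)\,\rd\bmz_s.
\end{equation}
A \emph{trajectory} is a pair $(Z,u)$, with $u\in\cU$, which solves \eqref{eq:Z} on some $[t,r]\subseteq[0,T]$. Along a trajectory we write
$$H=\int_t^\cdot F(Z_s,u_s)\,\rd s,\qquad J^\theta_{t,r}=\theta\int_t^rf(Z_s,u_s)\,\rd s+\int_t^r\psi(Z_s)\,\rd\bmz_s,$$
and we abbreviate the running cost to $\int_t^rf$. The value function \eqref{eq:value} is then
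\begin{equation}\label{eq:v}
v(t,z)=v^\zeta(t,z)=\inf\big\{J^1_{t,T}+g(Z_T):(Z,u)\text{ a trajectory on }[t,T],\ Z_t=z\big\}.
\end{equation}

\begin{assumption}\label{ass:main}
We suppose that
\begin{itemize}
\item $h=h(a,u)$ and $f=f(z,u)$ are continuous, and Lipschitz in the state uniformly in $u$, and $f$ is bounded below,
\item $b$ is Lipschitz, $\lambda,\psi\in C_b^{N+1}$, and $g$ is locally Lipschitz and bounded below.
\end{itemize}
\end{assumption}

For $p\in[2,3)$ these hypotheses are implied by \cite[Assumption~3.9]{AC}. Adding a constant $c$ to $f$ adds $c(T-t)$ to $v$ and does not affect \eqref{eq:L}, so we take $f\ge1$ in all proofs. For $\bmz$ in a bounded set, Theorem~\ref{thm:growth} with $q=1$ gives
\begin{equation}\label{eq:ZH}
|Z_s|\le|Z_t|+C\big(1+\|H\|_{1;[t,s]}\big).
\end{equation}
For fixed $u\in\cU$ the drift has linear growth in $z$. If we truncate it and apply Lemma~\ref{lem:drift}, then \eqref{eq:ZH} and Gr\"onwall's inequality bound the solution independently of the truncation. Hence each $(t,z,u)$ determines a unique trajectory on $[t,T]$.

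We first show that \eqref{eq:L} is necessary. When it fails there may be only one cheap direction of motion, and travelling far in that direction may increase the running cost. We therefore concentrate the moves near the terminal time.

\begin{proposition}\label{prop:nec}
Let $h,f$ be as in Assumption~\ref{ass:main}, and suppose that \eqref{eq:L} fails. Take $d=1$ and let $b,\lambda,g$ vanish. There is a function $\psi(a)=A\sin(e\cdot a)$ for which $v=-\infty$ on $[0,T)\times\R^n$, both for almost every Brownian path $\zeta$ and for
$$\zeta_s=(T-s)\cos\frac{\pi}{T-s}.$$
The latter path is $\frac12$-H\"older, and has finite $p$-variation for every $p>1$.
\end{proposition}

\begin{proof}
The last assertion is classical. Choose $u^j\in U$ with $|h(0,u^j)|/f(0,u^j)\to\infty$ and, passing to a subsequence, $h(0,u^j)/|h(0,u^j)|\to e$. Let $\kappa$ be a Lipschitz constant for $h$ and $f$, and put $\kappa_1=2\pi\kappa\exp(\kappa T)$, $A=2\kappa_1+2$ and $t_i=T-1/i$.

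The paths in question are $\frac14$-H\"older, and the partial sums of $\sum_i(|\zeta_{t_i,t_{i+1}}|-\frac1{2i})$ are bounded below. For the explicit path this holds because $\zeta_{t_i}=(-1)^i/i$. For Brownian motion the variables $|\zeta_{t_i,t_{i+1}}|$ are independent, with means at least $\frac1{2i}$ and summable variances, so it holds almost surely.

Fix $(t,x,a)$ with $t<T$, an index $i_0$ with $t_{i_0}>t$, and $\ell>i_0$. Consider the right-continuous path $\gamma$ which starts from $a$, follows $\dot\gamma=h(\gamma,0)$, and jumps by $\vartheta_ie$ at $t_i$ for $i_0\le i<\ell$. We choose $\vartheta_i\in[0,2\pi)$ so that
$$\psi(\gamma_{t_i})\zeta_{t_i,t_{i+1}}=-A|\zeta_{t_i,t_{i+1}}|.$$
Below, $C$ is independent of $i$ and $\ell$. By Gr\"onwall's inequality, $|\gamma|\le C+2\pi\exp(\kappa T)i$ on $[t_i,t_{i+1})$, an interval of length at most $i^{-2}$. On this interval the running cost, with $u=0$, is therefore at most $\kappa_1/i+Ci^{-2}$. The variation of $\gamma$ there is at most $C/i$, and the oscillation of $\zeta$ is at most $Ci^{-1/2}$. Integrating by parts,
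$$\int_{t_i}^{t_{i+1}}\psi(\gamma_s)\,\rd\zeta_s\le-A|\zeta_{t_i,t_{i+1}}|+Ci^{-3/2}.$$
On $[t_\ell,T]$ we have $|\gamma|\le C\ell$, so the running cost and the variation of $\gamma$ are bounded by $C$. The same is true on $[t,t_{i_0}]$. The total cost of $\gamma$ is thus at most
\begin{equation}\label{eq:diverge}
C+\sum_{i_0\le i<\ell}\Big(\frac{\kappa_1}i-A|\zeta_{t_i,t_{i+1}}|\Big)\le C-\sum_{i_0\le i<\ell}\frac1i.
\end{equation}

It remains to approximate $\gamma$ by trajectories, for fixed $\ell$. Use the control $u^j$ on each interval $[t_i,t_i+\vartheta_i/|h(0,u^j)|]$, and $0$ elsewhere. Since $|h(a',u^j)-h(0,u^j)|\le\kappa|a'|$, the resulting paths $\gamma^j$ are bounded in supremum norm and in variation, and converge to $\gamma$ away from the times $t_i$. The running cost on each of these short intervals is at most $2\pi(f(0,u^j)+C_\ell)/|h(0,u^j)|$, which tends to zero. Also $\int\psi(\gamma^j)\,\rd\zeta\to\int\psi(\gamma)\,\rd\zeta$. This follows by dominated convergence for smooth $\zeta$, and then for continuous $\zeta$ by uniform approximation and the variation bound. So $v(t,x,a)$ is at most \eqref{eq:diverge}, and we let $\ell\to\infty$.
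\end{proof}

Under \eqref{eq:L}, by contrast, the rough integral is sublinear in the running cost.

\begin{lemma}\label{lem:apriori}
Suppose that Assumption~\ref{ass:main} and \eqref{eq:L} hold. For $\bmz$ in a bounded set, every trajectory on $[t,r]$ satisfies
$$\|Z\|_\infty\le C\bigg(1+|Z_t|+\int_t^rf\bigg),\qquad\bigg|\int_t^r\psi(Z)\,\rd\bmz\bigg|\le C\bigg(1+|Z_t|+\int_t^rf\bigg)^{1-\frac1p}.$$
\end{lemma}

\begin{proof}
The Lipschitz conditions and \eqref{eq:L} give $|F(z,u)|\le C(|z|+f(z,u))$. By \eqref{eq:ZH} and Gr\"onwall's inequality, $\|H\|_1\le C(1+|Z_t|+\int_t^rf)$. Now apply \eqref{eq:ZH} and \eqref{eq:growth}.
\end{proof}

\subsection{A localised control problem}

To treat the filtering problem at the same time, we now let $F,V,f,\psi,g$ be general coefficients on an open set $O\subseteq\R^n$. Trajectories are required to stay in $O$, and $v$ is still given by \eqref{eq:v}. By \emph{cutting off} a coefficient near a compact set, we mean multiplying it by a smooth function which has compact support in $O$ and equals one near that set. Equation \eqref{eq:Z} and the rough integral are understood after cutting off $V$ and $\psi$ near the range of $Z$. By Proposition~\ref{prop:FV}(i), the choice of cut-off is immaterial. All drivers are taken from a fixed bounded set $\sB\subset\sC^p$.

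\begin{definition}
A family of trajectories, whose time intervals and drivers may vary, is \emph{confined} if its members stay in a common compact subset of $O$ and their running costs $\int f$ are uniformly bounded. A locally Lipschitz function $\Lambda\colon O\to\R$ is a \emph{barrier} if, for each compact $K\subset O$ and each $M$, the trajectories on arbitrary intervals $[t,r]$ with
$$Z_t\in K,\qquad J^{1/2}_{t,r}+\Lambda(Z_r)\le M$$
form a confined family.
\end{definition}

The following is in force in this subsection and the next.

\begin{assumption}\label{ass:local}
We suppose that
\begin{enumerate}[(a)]
\item $V,\psi\in C^{N+1}(O)$, the functions $F$ and $f\ge1$ are continuous on $O\times U$, and for each compact $K\subset O$ there is a $C$ such that, for $z,z'\in K$ and $u\in U$,
\begin{equation}\label{eq:weighted}
\begin{gathered}
|F(z,u)|\le Cf(z,u),\\
|F(z,u)-F(z',u)|+|f(z,u)-f(z',u)|\le Cf(z,u)|z-z'|,
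\end{gathered}
\end{equation}
\item $g$ is a barrier,
\item for each compact $K\subset O$, there is a confined family which contains, for every $(t,z,\bmz)\in[0,T]\times K\times\sB$, a trajectory on $[t,T]$ started from $z$ and driven by $\bmz$.
\end{enumerate}
\end{assumption}

By \eqref{eq:weighted} and Theorem~\ref{thm:growth}, both $\|H\|_1$ and $\int\psi(Z)\,\rd\bmz$ are bounded on a confined family. From now on $\theta\in[\frac12,1]$.

\begin{lemma}\label{lem:stab}
\begin{enumerate}[(i)]
\item For each confined family there are $C,\delta>0$ with the following property. Let $(Z,u)$ be a member on $[t,r]$ with driver $\bmz$, and let $\Delta=|z'-Z_t|+\varrho_p(\bmz,\bme)\le\delta$. Then there is a trajectory $(Z',u)$ on $[t,r]$ started from $z'$ and driven by $\bme$. Moreover $\|Z-Z'\|_\infty\le C\Delta$, and the two values of $J^\theta_{t,r}$ differ by at most $C\Delta$.
\item The infimum in \eqref{eq:v} may be restricted to continuous controls.
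\item Fix $u\in\cU$, $\bmz$ and a compact $K\subset O$. For some $\tau>0$, the trajectory started from any $(t,z)\in[0,T]\times K$ exists up to time $(t+\tau)\wedge T$. Moreover $|Z_{t,r}|+|J^\theta_{t,r}|\to0$ uniformly as $r-t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta_0>0$ so that the closed balls of radius $\delta_0$ about the points visited by the family lie in a compact subset of $O$, and cut off $V,\psi$ near that set. Let $\Pi_s$ be the projection onto the ball about $Z_s$. By \eqref{eq:weighted}, Lemma~\ref{lem:drift} applies to $G_s(z)=F(\Pi_sz,u_s)$, with $m_s=Cf(Z_s,u_s)$. It gives a solution with $\|Z-Z'\|_\infty\le C\Delta$, and for small $\Delta$ the projection is inactive. The same lemma compares the rough integrals, and \eqref{eq:weighted} compares the running costs. This proves (i).

For (ii), take continuous controls $u^j\to u$ boundedly and almost everywhere, and argue in the same way with $G'_s(z)=F(\Pi_sz,u^j_s)$. The trajectories and their costs converge, by Lemma~\ref{lem:drift} and dominated convergence. For (iii), cut off $F,V,\psi$ near $K$. The solution then exists up to time $T$, and \eqref{eq:growth} gives $|Z_{t,r}|+|\int_t^r\psi(Z)\,\rd\bmz|\le C(r-t+\omega_\zeta([t,r])^{1/p})$. The cut-off is therefore inactive for a uniformly positive time, and the claim follows.
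\end{proof}

For a barrier $\Lambda$ and $t\le r$, define
$$v_r^{\theta,\Lambda}(t,z)=\inf\big\{J^\theta_{t,r}+\Lambda(Z_r):(Z,u)\text{ a trajectory on }[t,r],\ Z_t=z\big\},$$
so that $v=v_T^{1,g}$. Concatenation shows that $W=v_r^{\theta,\Lambda}$ satisfies the dynamic programming inequality
\begin{equation}\label{eq:DP}
W(t,Z_t)\le J^\theta_{t,s}+W(s,Z_s)
\end{equation}
along every trajectory on $[t,s]$ with $s\le r$.

\begin{proposition}\label{prop:lip}
Let $K\subset O$ be compact. Then $v_r^{\theta,\Lambda}(t,z)$ is bounded and Lipschitz in $(z,\bmz)\in K\times\sB$, uniformly in $\theta,t$ and $r$. Moreover, $v$ is upper semicontinuous in $(t,z)$, and $0\le v-v_T^{\theta,g}\le C(1-\theta)$ on $[0,T]\times K$.
\end{proposition}

\begin{proof}
Restricting the trajectories of Assumption~\ref{ass:local}(c) to $[t,r]$ gives a uniform upper bound. Since $J^{1/2}\le J^\theta$ and $\Lambda$ is a barrier, the trajectories which come within $1$ of the infimum form a confined family. This gives a lower bound, and also the estimate for $v-v_T^{\theta,g}$. Lemma~\ref{lem:stab}(i) gives the Lipschitz estimate for nearby arguments, and boundedness gives it for the others.

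Let $(t_j,z_j)\to(t,z)$, let $(Z,u)$ be a trajectory on $[t,T]$ started from $z$, and put $s_j=t_j\vee t$. By Lemma~\ref{lem:stab}(iii), the control $u$ leads from $(t_j,z_j)$ to a point at distance $o(1)$ from $Z_{s_j}$ at time $s_j$, at cost $o(1)$. Lemma~\ref{lem:stab}(i) on $[s_j,T]$ then gives $\limsup v(t_j,z_j)\le J^1_{t,T}+g(Z_T)$. Taking the infimum proves upper semicontinuity.
\end{proof}

\subsection{A rough HJB equation}

Let $\cH(z,P)=\sup_{u\in U}\{-F(z,u)\cdot P-f(z,u)\}$, which may equal $+\infty$. The HJB equation is
\begin{equation}\label{eq:HJB}
-\rd v+\cH(z,\nabla v)\,\rd t-(\nabla v\cdot V+\psi)\,\rd\bmz=0,\qquad v(T,\cdot)=g.
\end{equation}
To interpret it near a point $(t_0,z_0)$, cut off $V,\psi$ near $z_0$, let $\phi,\Psi$ be as in Lemma~\ref{lem:flow}, and write
$$\tilde\vp(t,y)=\vp(t,\phi_t(y))+\Psi_t(y)$$
for any function $\vp$. We call $\vp$ a \emph{test function} near $(t_0,z_0)$ if $\tilde\vp$ is $C^1$ near $(t_0,\phi_{t_0}^{-1}(z_0))$, and we then set
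$$\dz\vp(t,z)=(\partial_t\tilde\vp)(t,\phi_t^{-1}(z)).$$
These notions do not depend on the cut-off. Indeed, by the flow property at $t_0$, a different cut-off changes $\tilde\vp$ locally only by a time-independent $C^1$ change of the variable $y$ and the addition of a $C^1$ function of $y$. The functions $\vp,\nabla\vp$ and $\dz\vp$ are continuous. Along trajectories in a small neighbourhood of $(t_0,z_0)$, Lemma~\ref{lem:flow} gives
\begin{equation}\label{eq:chain}
\vp(r,Z_r)-\vp(t,Z_t)+J^\theta_{t,r}=\int_t^r\big(\dz\vp+\nabla\vp\cdot F+\theta f\big)\,\rd s.
\end{equation}
When $\zeta$ is smooth, the test functions are just the $C^1$ functions, and $\dz\vp=\partial_t\vp+(\nabla\vp\cdot V+\psi)\dot\zeta$. In that case the following is the usual definition for a discontinuous Hamiltonian. Upper and lower stars denote semicontinuous envelopes, and local extrema are relative to $[0,T]\times O$.

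\begin{definition}\label{def:visc}
An upper semicontinuous $w\colon[0,T]\times O\to\R$ is a \emph{subsolution} of \eqref{eq:HJB} if $w(T,\cdot)\le g$ and, for all test functions $\vp$,
$$-\dz\vp+\cH(z,\nabla\vp)\le0$$
at each local maximum $(t,z)$ of $w-\vp$ with $t<T$. A lower semicontinuous $w\colon[0,T]\times O\to\R$ is a \emph{supersolution} if, for all test functions $\vp$,
$$-\dz\vp+\cH^*(z,\nabla\vp)\ge0$$
at each local minimum $(t,z)$ of $w-\vp$ such that either $t<T$, or $t=T$ and $w(T,z)<g(z)$. A locally bounded $w$ is a \emph{viscosity solution} if $w^*$ is a subsolution and $w_*$ is a supersolution.
\end{definition}

\begin{proposition}\label{prop:exist}
The value function $v$ is a viscosity solution of \eqref{eq:HJB}.
\end{proposition}

\begin{proof}
We have $v^*=v$ and $v(T,\cdot)=g$. At a local maximum $(t,z)$ of $v-\vp$ with $t<T$, apply a constant control $u$. By \eqref{eq:DP}, the left side of \eqref{eq:chain} with $\theta=1$ is nonnegative for $r$ near $t$. Dividing by $r-t$ and letting $r\downarrow t$, we get $\dz\vp+\nabla\vp\cdot F(z,u)+f(z,u)\ge0$. So $v$ is a subsolution.

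Suppose that the supersolution inequality fails at a local minimum $(t_0,z_0)$ of $v_*-\vp$, where we may assume $v_*=\vp$. As $\cH^*$ is upper semicontinuous, there is a $\theta<1$ such that $\theta^{-1}\dz\vp\ge\cH(z,\theta^{-1}\nabla\vp)$ near this point. Choose a closed ball $K$ about $z_0$ and a closed interval $I$, which is a neighbourhood of $t_0$ in $[0,T]$, such that
$$v\ge\vp,\qquad\dz\vp+\nabla\vp\cdot F+\theta f\ge0\qquad\text{on }I\times K\times U.$$
If $t_0<T$ we arrange that $T\notin I$. If $t_0=T$ we arrange that $g-\vp(T,\cdot)$ has a positive minimum on $K$.

Take any trajectory on $[t,T]$ started from $(t,z)$ near $(t_0,z_0)$. Let $r$ be the first time at which $Z_r\in\partial K$ or $r=\max I$. By \eqref{eq:chain},
$$J^1_{t,T}+g(Z_T)\ge J^1_{t,r}+v(r,Z_r)\ge\vp(t,z)+(1-\theta)\int_t^rf+(v-\vp)(r,Z_r).$$
If $r=T$, the last term is bounded away from zero. If $r<T$, then $r-t+|Z_{t,r}|$ is bounded away from zero. Hence so is $\int_t^rf$, by \eqref{eq:growth} and the inequality $r-t+\|H\|_{1;[t,r]}\le C\int_t^rf$. Thus $v-\vp$ has a positive lower bound near $(t_0,z_0)$, a contradiction.
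\end{proof}

The change of variables $z=\phi_t(y)$ turns \eqref{eq:HJB} into a classical equation, but its coefficients need not be Lipschitz and its Hamiltonian need not be finite. We will therefore compare sub- and supersolutions directly with mollified cost functions. The important feature of the next lemma is that the error is small relative to $f$, uniformly over the unbounded set $U$.

\begin{lemma}\label{lem:smooth}
Let $t_0\in[0,T)$, let $O'\subseteq O$ be an open neighbourhood of a compact set $K$, and let $\cA$ consist either of all constant controls or of one continuous control. Suppose that $W\colon[0,T]\times O'\to\R$ is bounded, is Lipschitz in $z$ uniformly in $t$, and satisfies \eqref{eq:DP} along all trajectories in $O'$ with $u\in\cA$. Then there are test functions $\vp_\delta$, and numbers $\ve_\delta\to0$ as $\delta\to0$, such that for $(t,z)\in[0,T]\times K$:
\begin{enumerate}[(i)]
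\item $\dz\vp_\delta+\nabla\vp_\delta\cdot F(z,u_t)+\theta f(z,u_t)\ge-\ve_\delta f(z,u_t)$ for all $u\in\cA$,
\item $\vp_\delta(t,z)$ is within $\ve_\delta$ of an average of $W$ over points $(t',z')$ within distance $\ve_\delta$ of $(t,z)$, and these points satisfy $t'>t_0$ when $t=t_0$.
\end{enumerate}
If \eqref{eq:DP} is reversed, the same holds with $\le\ve_\delta f(z,u_t)$ in (i).
\end{lemma}

\begin{proof}
We may take $O'$ relatively compact in $O$, and cut off $V,\psi$ near its closure. For $u\in\cA$, define on $D=\{(t,y):\phi_t(y)\in O'\}$ the continuous functions
$$\hat F=D\phi_t(y)^{-1}F(\phi_t(y),u_t),\qquad\hat f=f(\phi_t(y),u_t),\qquad\ell=\theta\hat f-\nabla\Psi\cdot\hat F.$$
By Lemma~\ref{lem:flow}, trajectories satisfy $\dot Y=\hat F(s,Y)$, and \eqref{eq:DP} becomes
$$\tilde W(t,Y_t)\le\int_t^r\ell(s,Y_s)\,\rd s+\tilde W(r,Y_r).$$
The trajectory with $Y_t=y-\tau\hat F(t,y)$ has $Y_{t+\tau}=y+o(\tau)$. Since $\tilde W$ is locally Lipschitz in $y$, uniformly in $t$, it follows that
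$$\frac{\tilde W(t+\tau,y)-\tilde W(t,y)}\tau+\frac{\tilde W(t,y)-\tilde W(t,y-\tau\hat F(t,y))}\tau+\ell(t,y)\ge-o(1)$$
as $\tau\downarrow0$, locally uniformly in $D$. The second quotient is locally bounded. Hence $\tilde W+Ct$ is locally nondecreasing in $t$, and in particular $\tilde W$ is jointly measurable. By Rademacher's theorem the second quotient converges almost everywhere. We conclude that
\begin{equation}\label{eq:distr}
\partial_t\tilde W+\hat F\cdot\nabla\tilde W+\ell\ge0
\end{equation}
in the sense of distributions in the interior of $D$.

Let $\xi$ be a smooth probability density with compact support in $(t_0,T)\times\R^n$, and write
$$\langle G\rangle(t,y)=\int G\big((1-\delta)t+\delta s,\,y+\delta y'\big)\,\xi(s,y')\,\rd s\,\rd y'.$$
Define $\vp_\delta$ by $\tilde\vp_\delta=\langle\tilde W\rangle$. For small $\delta$ the function $\tilde\vp_\delta$ is smooth near the compact set $\{(t,y):\phi_t(y)\in K\}$, including at $t=0$ and $t=T$. Property (ii) follows from the continuity of $\phi$ and $\Psi$. By \eqref{eq:distr},
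$$\partial_t\tilde\vp_\delta\ge-(1-\delta)\big\langle\hat F\cdot\nabla\tilde W+\ell\big\rangle,\qquad\nabla\tilde\vp_\delta=\langle\nabla\tilde W\rangle.$$
We have $|\hat F|+|\ell|\le C\hat f$. Moreover, over the region of averaging, $\hat F$ and $\ell$ differ from their values at $(t,y)$ by $o(1)\hat f(t,y)$, uniformly in $(t,y)$ and $u\in\cA$. For constant controls this follows from \eqref{eq:weighted} and the continuity of $\phi,(D\phi)^{-1},\nabla\Psi$. For a single control it is uniform continuity. As $\nabla\tilde W$ is bounded, we obtain
$$\partial_t\tilde\vp_\delta+\hat F\cdot\nabla\tilde\vp_\delta+\ell\ge-o(1)\hat f,$$
which is (i). The reversed case is identical.
\end{proof}

\begin{theorem}[Comparison]\label{thm:comp}
Under Assumption~\ref{ass:local}, every subsolution $w$ of \eqref{eq:HJB} satisfies $w\le v$. Every supersolution $w$ with $w(t,z)\ge\Lambda(z)$ for some barrier $\Lambda$ satisfies $w\ge v$ on $[0,T)\times O$.
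\end{theorem}

\begin{proof}
Fix $(t_0,z_0)$ with $t_0<T$.

\emph{Subsolutions.} Let $(Z^0,u)$ be a trajectory on $[t_0,T]$ started from $z_0$, with $u$ continuous on $[0,T]$. Take a compact $K\subset O$ whose interior contains the range of $Z^0$, and cut off $F,V,f,\psi,g$ near $K$. Let $Z^{t,z}$ be the solution of the cut-off equation with control $u$ started from $(t,z)$, and let $W_0(t,z)$ be its total cost. Let $\chi$ be the distance to the range of $Z^0$, truncated at $1$, and put
$$W_1(t,z)=\int_t^T\chi(Z_s^{t,z})\,\rd s+\chi(Z_T^{t,z}).$$
By Lemma~\ref{lem:drift} and \eqref{eq:growth}, $W_0$ and $W_1$ are bounded, continuous, and Lipschitz in $z$ uniformly in $t$. We have $W_1(t_0,z_0)=0$, and $W_1>0$ on $[0,T]\times\partial K$. For large $A$, the function $W=W_0+AW_1$ therefore dominates $w$ on
$$E=([0,T]\times\partial K)\cup(\{T\}\times K).$$
Near $K$ it satisfies the reverse of \eqref{eq:DP}, with $\theta=1$ and $\cA=\{u\}$. Lemma~\ref{lem:smooth} gives test functions $\vp_\delta\to W$ uniformly on $[0,T]\times K$. Given $\ve>0$, for small $\delta$ the function $\vp=\vp_\delta+\ve(T-t)$ satisfies
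$$-\dz\vp+\cH(z,\nabla\vp)\ge-\dz\vp-\nabla\vp\cdot F(z,u_t)-f(z,u_t)>0.$$
The maximum of $w-\vp$ over $[0,T]\times K$ must then be attained on $E$. Letting $\delta\to0$ and $\ve\to0$, we find $w(t_0,z_0)\le W(t_0,z_0)$, which is the cost of $(Z^0,u)$. By Lemma~\ref{lem:stab}(ii), $w(t_0,z_0)\le v(t_0,z_0)$.

\emph{Supersolutions.} We localise by allowing the controller to stop early for a fee. The trajectories from $(t_0,z_0)$ with $J^{1/2}_{t_0,r}+\Lambda(Z_r)\le v(t_0,z_0)+1$ form a confined family, on which the left side is bounded below. Hence there is a Lipschitz function $\chi\ge0$, with compact support in $O$, such that the barrier $\Lambda'=\Lambda-1+\chi$ satisfies
\begin{equation}\label{eq:fee}
J^{1/2}_{t_0,r}+\Lambda'(Z_r)\ge v(t_0,z_0)
\end{equation}
for every $r$ and every trajectory on $[t_0,r]$ started from $z_0$. Take a compact $K\subset O$ whose interior contains $z_0$ and the support of $\chi$. For $\theta<1$, define
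$$W(t,z)=\min\Big\{v_T^{\theta,g}(t,z),\ \inf_{r\in[t,T]}v_r^{\theta,\Lambda'}(t,z)\Big\}.$$
Then $W\le v$ and $W\le\Lambda'$, and $W$ satisfies \eqref{eq:DP}. By Proposition~\ref{prop:lip}, it is locally bounded and locally Lipschitz in $z$, uniformly in $t$. By the same proposition and \eqref{eq:fee}, $W(t_0,z_0)\ge v(t_0,z_0)-C(1-\theta)$. It therefore suffices to show that $w(t_0,z_0)\ge W(t_0,z_0)$.

Suppose not, and apply Lemma~\ref{lem:smooth} with all constant controls. Part (ii) of that lemma has three consequences as $\delta\to0$.
\begin{itemize}
\item We have $\liminf\vp_\delta(t_0,z_0)\ge W(t_0,z_0)$. Indeed, \eqref{eq:DP}, Lemma~\ref{lem:stab}(iii) and the Lipschitz bound give $W(t',z')\ge W(t_0,z_0)-o(1)$ as $t'\downarrow t_0$ and $z'\to z_0$.
\item On $[0,T]\times\partial K$ we have $\vp_\delta\le\Lambda'+o(1)\le w-1+o(1)$.
\item On $K$ we have $\vp_\delta(T,\cdot)\le g+o(1)$ uniformly, since $W\le v$, the function $v$ is upper semicontinuous, and $v(T,\cdot)=g$ is continuous.
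\end{itemize}
Thus, for small $\delta$, the minimum of $w-\vp_\delta$ over $[0,T]\times K$ lies below a fixed negative number. It is attained at a point $(t,z)$ with $z$ interior to $K$, and with $w(T,z)<g(z)$ if $t=T$. Writing $P=\nabla\vp_\delta(t,z)$, the supersolution property gives $\cH^*(z,P)\ge\dz\vp_\delta(t,z)$. But part (i) of the lemma says that
$$-F(z,u)\cdot P-f(z,u)\le\dz\vp_\delta(t,z)-(1-\theta-\ve_\delta)f(z,u)\qquad\text{for all }u\in U.$$
By \eqref{eq:weighted}, moving $(z,P)$ to a nearby $(z',P')$ changes the left side by at most $C(|z-z'|+|P-P'|)f(z,u)$. Since $f\ge1$, it follows that $\cH^*(z,P)<\dz\vp_\delta(t,z)$ once $\ve_\delta<1-\theta$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:super}
Suppose that $|F|-\ve f$ is bounded above on $K\times U$ for each compact $K\subset O$ and each $\ve>0$. Then $\cH$ is finite and continuous, and $v$ is continuous at every point of $\{T\}\times O$.
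\end{lemma}

\begin{proof}
Locally in $(z,P)$, the supremum defining $\cH$ may be restricted to those $u$ with $f(z,u)\le C$. The first claim then follows from \eqref{eq:weighted}. Nearly optimal trajectories started in a compact set form a confined family, so they satisfy $\|H\|_{1;[t,T]}\le C\ve+C_\ve(T-t)$ for all $\ve>0$. By \eqref{eq:growth}, both $Z_{t,T}$ and $\int_t^T\psi(Z)\,\rd\bmz$ tend to zero uniformly as $t\to T$. Hence $v_*(T,\cdot)\ge g=v^*(T,\cdot)$.
\end{proof}

\subsection{The main theorem}

We return to \eqref{eq:dyn}--\eqref{eq:value}. Let $\cG$ be the class of functions $w$ on $[0,T]\times\R^n$ such that $w(t,z)+\ve|z|$ is bounded below for every $\ve>0$.

\begin{theorem}\label{thm:main}
Let $p>1$, and let $h$ and $f$ be as in Assumption~\ref{ass:main}. The value function is finite for all $b,\lambda,\psi,g$ as in that assumption and all $\bmz\in\sC^p$ if and only if \eqref{eq:L} holds. In that case, for all such data:
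\begin{enumerate}[(i)]
\item $v$ belongs to $\cG$, is continuous on $[0,T)\times\R^n$, and is a viscosity solution of \eqref{eq:HJB}.
\item If $w_1$ is a subsolution and $w_2\in\cG$ is a supersolution, then $w_1\le v\le w_2$ on $[0,T)\times\R^n$. In particular, every viscosity solution in $\cG$ equals $v$ there.
\item For $z,z'$ and $\bmz,\bme$ in bounded sets,
$$\sup_{t\in[0,T]}|v^\zeta(t,z)-v^\eta(t,z')|\le C\big(|z-z'|+\varrho_p(\bmz,\bme)\big).$$
\item If $|h(0,u)|-\ve f(0,u)$ is bounded above for every $\ve>0$, then $\cH$ is finite and continuous, and $v$ is continuous on $[0,T]\times\R^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. Assume \eqref{eq:L}. We verify Assumption~\ref{ass:local} for $O=\R^n$ and any bounded $\sB$. Part (a) follows from $f\ge1$, the Lipschitz conditions and $|F|\le C(|z|+f)$. Part (c) holds with the control $u=0$, by \eqref{eq:ZH} and Gr\"onwall's inequality.

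Let $\Lambda=\Lambda(z)$ be locally Lipschitz and in $\cG$. For $Z_t$ in a compact set, Lemma~\ref{lem:apriori} gives
$$J^{1/2}_{t,r}+\Lambda(Z_r)\ge\frac14\int_t^rf-C,\qquad\|Z\|_\infty\le C\bigg(1+\int_t^rf\bigg).$$
So $\Lambda$ is a barrier, and in particular (b) holds. Any $w\in\cG$ satisfies $w\ge-\ve|z|-C_\ve$ for all $\ve>0$. It thus lies above the function $\sup_{0<\ve\le1}(-\ve|z|-C_\ve)$, which is Lipschitz and in $\cG$, and is therefore a barrier.

Theorem~\ref{thm:comp} now gives (ii), and Proposition~\ref{prop:lip} gives finiteness and (iii). By Lemma~\ref{lem:apriori}, $v\ge-C(1+|z|)^{1-1/p}$, so $v$ and $v_*$ belong to $\cG$. Proposition~\ref{prop:exist} and (ii) then give $v^*=v\le v_*$ for $t<T$, which completes (i). Finally, (iv) follows from Lemma~\ref{lem:super}.
\end{proof}

\begin{remark}
The growth conditions of \cite{AC} imply the hypothesis of (iv). For smooth $\eta$, the function $v^\eta$ is then the viscosity solution in the classical sense, and (iii) shows that $v^\eta\to v^\zeta$ locally uniformly as $\bme\to\bmz$. So Theorem~\ref{thm:main} contains \cite[Theorem~3.14]{AC}, and identifies the solution defined there with that of Definition~\ref{def:visc}.
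\end{remark}

\subsection{Examples}

\begin{example}[Total variation cost]
Let $h=u$ and $f=f_0(z)+\ve|u|$, with $f_0$ Lipschitz and bounded below. Theorem~\ref{thm:main} applies for every $\ve>0$, and \eqref{eq:HJB} is the variational inequality
$$\max\big\{-\dz v-b\cdot\nabla_xv-f_0,\ |\nabla_av|-\ve\big\}=0.$$
Suppose that $b,\lambda,\psi,f_0$ vanish and $g=g(a)$. Then $v=\inf_{a'}\{g(a')+\ve|a-a'|\}$ for $t<T$, so $v$ can be discontinuous at $T$. If also $g=0$, then both $0$ and $-\ve|a|$ are viscosity solutions. Thus the sublinear lower bound defining $\cG$ cannot be relaxed to a linear one.
\end{example}

\begin{example}[Sharpness of the exponent]
Suppose that $b$ is bounded. Theorem~\ref{thm:growth} with $H=(\int b\,\rd s,\gamma)$ gives
$$\bigg|\int_0^T\psi(X_s,\gamma_s)\,\rd\bmz_s\bigg|\le C\Big(1+\|\gamma\|_q^{q(1-1/p)}\Big).$$
Take $T=d=1$, $b=\lambda=0$, $\psi(a)=a$ on $[-1,1]$, and
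$$\zeta_s=\sum_{i\ge1}i^{-1}2^{-i/p}\sin(2^{i+1}\pi s),\qquad\gamma^j_s=-\cos(2^{j+1}\pi s).$$
This lacunary series converges in $\frac1p$-H\"older norm, so it defines a geometric H\"older rough path. We have $\|\gamma^j\|_q^q=2^{q+j+1}$ and, by orthogonality, $\int_0^1\gamma^j\,\rd\zeta=-\pi j^{-1}2^{j(1-1/p)}$. The exponent $q(1-\frac1p)$ therefore cannot be lowered.

Together with Remark~\ref{rem:littleo}, this shows that for $p\in[2,3)$ the penalty $\ve\|\gamma\|_{p/2}^r$ of \cite[Section~3.1]{AC} prevents degeneracy, for all the data considered there, exactly when $r\ge\frac{p-1}2$.
\end{example}

\section{Robust filtering}\label{sec:filter}

\subsection{The backward control problem}

Let $p\in[2,3)$. Consider a signal $\rd S=\alpha S\,\rd t+\sigma\,\rd B^1$ in $\R^m$, observed through $\rd\zeta=cS\,\rd t+\rd B^2$, where the Brownian motions have correlation matrix $\rho$. The uncertain parameter $\gamma=(\alpha,\sigma,c,\rho)$ lies in the open convex set $\Gamma=\{\lmax(\rho\rho^\top)<1\}$. If $\rho$ is a known constant, it is simply removed from the state.

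The state is $z=(\mu,\Sigma,\gamma)\in O=\R^m\times\mathcal S^m_+\times\Gamma$, where $\mu$ and $\Sigma$ are the conditional mean and covariance and $\mathcal S^m_+$ is the set of symmetric positive definite matrices. The Kalman--Bucy equations, together with $\dot\gamma=h(\gamma,u)$, take the form \eqref{eq:Z} with $F=(b_\mu,b_\Sigma,h)$ and $V=(\lambda,0,0)$, where
$$\lambda=\Sigma c^\top+\sigma\rho,\qquad b_\mu=(\alpha-\lambda c)\mu,\qquad b_\Sigma=\sigma\sigma^\top+\alpha\Sigma+\Sigma\alpha^\top-\lambda\lambda^\top.$$
Let $\psi=-(c\mu)^\top$. In \cite[Section~4]{AC}, the robust filter is computed from the minimal penalised negative log-likelihood
\begin{equation}\label{eq:vfilter}
v(t,z)=\inf\big\{g(Z_0)+J^1_{0,t}:(Z,u)\text{ a trajectory on }[0,t],\ Z_t=z\big\}.
\end{equation}
The associated equation is
\begin{equation}\label{eq:HJBfilter}
\rd v+\sup_{u\in U}\{F\cdot\nabla v-f\}\,\rd t+(\nabla v\cdot V-\psi)\,\rd\bmz=0,\qquad v(0,\cdot)=g.
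\end{equation}
Time reversal turns \eqref{eq:vfilter} and \eqref{eq:HJBfilter} into \eqref{eq:v} and \eqref{eq:HJB}, with coefficients $(-F,V,-\psi)$ and the reversed rough path. Viscosity solutions are understood accordingly. Reversal negates $\zeta^{(1)}$ and transposes $\zeta^{(2)}$, so it preserves $\varrho_p$ and bounded sets.

Let $\cG'$ be the class of functions which are bounded below and tend to $+\infty$ as $\lmin(\Sigma)\to0$, uniformly in the other variables.

\begin{assumption}\label{ass:filter}
After adding constants so that $f,g\ge1$, we suppose that
\begin{itemize}
\item $h$ and $f$ are continuous, the second inequality in \eqref{eq:weighted} holds on compact sets, and $h(\gamma,\cdot)$ is surjective for each $\gamma$,
\item $g\in\cG'$ is locally Lipschitz, and $|c\mu|+|c\lambda|\le Cg$,
\item the running cost satisfies
\begin{equation}\label{eq:ffilter}
\bigg(|\mu|+|\Sigma|^2+|\gamma|^2+\frac1{1-\lmax(\rho\rho^\top)}\bigg)|h|+\big(1+|\mu|^2+|\Sigma|^2\big)\big(1+|\gamma|^4\big)\le Cf.
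\end{equation}
\end{itemize}
\end{assumption}

These conditions are implied by \cite[Assumption~4.5]{AC}, but allow $f$ to be linear in $|h|$. For instance, one may take $h=u$ and let the prior cost be any positive multiple of the left side of \eqref{eq:ffilter}. We do not claim that the weights in \eqref{eq:ffilter} are optimal.

\subsection{Well-posedness}

\begin{lemma}\label{lem:filter}
Under Assumption~\ref{ass:filter}, there is an $\ve_0>0$ such that, if for some $\tau>0$
\begin{equation}\label{eq:equi}
|\zeta_{r,t}|+|\zeta^{(2)}_{r,t}|\le\ve_0\qquad\text{whenever }0\le t-r\le\tau,
\end{equation}
then every trajectory, on any interval $[r,t]$, satisfies
$$\bigg|\int_r^t\psi(Z)\,\rd\bmz\bigg|\le C_\tau+\frac14\int_r^tf+\frac14\min_{s\in[r,t]}g(Z_s).$$
\end{lemma}

\begin{proof}
Put $y=c\mu$, $A=c\lambda$ and $\beta=\dot c\mu+cb_\mu$. Then $\rd y=\beta\,\rd s+A\,\rd\zeta$, and
$$\dot A=\dot c\lambda+c\big(b_\Sigma c^\top+\Sigma\dot c^\top+\dot\sigma\rho+\sigma\dot\rho\big).$$
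Since $\rho$ is bounded, $|\lambda|\le C(1+|\Sigma|)|\gamma|$ and $|b_\Sigma|\le C(1+|\Sigma|^2)(1+|\gamma|^2)$. So \eqref{eq:ffilter} gives
\begin{equation}\label{eq:yA}
|F|+|\beta|+|\dot A|+|y|^2+|A|^2\le Cf.
\end{equation}
Let $I=[r',t']\subseteq[r,t]$ have length at most $\tau$. Two integrations by parts give
$$\int_Iy\cdot\rd\bmz=y_{t'}\cdot\zeta_{r',t'}-A_{t'}:\zeta^{(2)}_{r',t'}-\int_I\big(\beta_s\cdot\zeta_{r',s}-\dot A_s:\zeta^{(2)}_{r',s}\big)\,\rd s,$$
where the colon is the Frobenius product. This is immediate for smooth $\zeta$, and follows in general by approximating $\bmz$ with $H$ fixed. For $s\in I$ and $\ve_0\le1$, one integration by parts also gives $|y_{t'}|+|A_{t'}|\le C(|y_s|+|A_s|+\int_If)$. Hence
$$\bigg|\int_Iy\cdot\rd\bmz\bigg|\le C\ve_0\bigg(\min_I\big(|y|+|A|\big)+\int_If\bigg),$$
with $C$ independent of $\ve_0$ and $\tau$.

If $t-r\le\tau$, take $I=[r,t]$ and use $|y|+|A|\le Cg$. Otherwise divide $[r,t]$ into intervals $I$ with lengths in $[\tau/2,\tau]$. On each of these, \eqref{eq:yA} gives
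$$\min_I\big(|y|+|A|\big)\le C\bigg(\frac1\tau\int_If\bigg)^{1/2}\le C\bigg(\frac1\tau+\int_If\bigg).$$
In both cases the claim follows for small $\ve_0$.
\end{proof}

Let $\sB\subset\sC^p$ be a bounded set on which \eqref{eq:equi} holds with a common $\tau$. Every $\bmz\in\sC^p$ has a $\varrho_p$-neighbourhood of this kind, and every set bounded in $\frac1p$-H\"older norm is of this kind.

\begin{theorem}
Under Assumption~\ref{ass:filter}, for every $\bmz\in\sC^p$ the function \eqref{eq:vfilter} is finite, is continuous on $(0,T]\times O$, belongs to $\cG'$, and is a viscosity solution of \eqref{eq:HJBfilter}. Every viscosity solution in $\cG'$ equals $v$ on $(0,T]\times O$. For each compact $K\subset O$, the function $v$ is Lipschitz in $(z,\bmz)\in K\times\sB$, uniformly in $t$.
\end{theorem}

\begin{proof}
We verify Assumption~\ref{ass:local} for the reversed problem. Part (a) follows from \eqref{eq:yA}. With $\bar\alpha=\alpha-\sigma\rho c$, we have
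$$b_\Sigma=\sigma(\mathrm{Id}-\rho\rho^\top)\sigma^\top+\bar\alpha\Sigma+\Sigma\bar\alpha^\top-\Sigma c^\top c\Sigma,$$
so that $\frac{\rd}{\rd s}\tr\Sigma^{-1}\le2|\bar\alpha|\tr\Sigma^{-1}+|c|^2$. Together with \eqref{eq:ffilter}, this yields
\begin{equation}\label{eq:logs}
\frac{\rd}{\rd s}\log\big(1+\tr\Sigma^{-1}\big)\le Cf,\qquad\bigg|\frac{\rd}{\rd s}\log\big(1-\lmax(\rho\rho^\top)\big)\bigg|\le Cf.
\end{equation}

Let $\Lambda=\Lambda(z)$ be locally Lipschitz and in $\cG'$. Consider the trajectories on $[r,t]$ with $Z_t\in K$ and $J^{1/2}_{r,t}+\Lambda(Z_r)\le M$. By Lemma~\ref{lem:filter}, both $\int_r^tf$ and $\Lambda(Z_r)$ are bounded. By \eqref{eq:yA}, the paths $\gamma,\Sigma$, and hence $\lambda$, are bounded in supremum norm and in variation. So $\int\lambda\,\rd\zeta$ and $\mu$ are bounded too. The bound on $\Lambda(Z_r)$ keeps $\lmin(\Sigma_r)$ away from zero, and \eqref{eq:logs} then keeps the whole trajectory away from $\partial O$. Thus $\Lambda$ is a barrier, and (b) follows.

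For (c), start from $(t,z)$ with $z\in K$. Going backwards in time, let a reference path move $(\alpha,\sigma,c)$ linearly to zero in time $\tau_1$ and then rest, with $\rho$ fixed. By surjectivity, continuity and compactness, a finite set of values of $u$ suffices to produce each velocity needed, up to an error $\ve$, at each point of a compact neighbourhood in $\Gamma$ of all these reference paths. Switching between these values on a fine time grid, we track the reference path to within $2\ve T$. Now $b_\Sigma$ vanishes when $(\alpha,\sigma,c)=0$. So, for small $\tau_1$ and $\ve$, the covariance stays within $C(\tau_1+\ve)$ of $\Sigma_t$, and hence in a compact subset of $\mathcal S^m_+$. Finally, $\mu$ solves a linear equation with bounded coefficients and bounded forcing $\int\lambda\,\rd\zeta$. These trajectories form a confined family.

By Lemma~\ref{lem:filter}, the cost in \eqref{eq:vfilter} is at least $\frac34(g(Z_0)+\int_0^tf)-C$. A bound on this cost therefore bounds $\lmin(\Sigma_0)$ from below, and then $\lmin(\Sigma_t)$ by \eqref{eq:logs}. Hence $v$ and $v_*$ belong to $\cG'$. For any $w\in\cG'$, let $k(s)$ be the infimum of $w$ over $\{\lmin(\Sigma)\le s\}$. Then $w$ lies above the function
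$$\Lambda(z)=\frac1s\int_s^{2s}k(s')\,\rd s',\qquad s=\lmin(\Sigma),$$
which is locally Lipschitz and in $\cG'$, and so is a barrier. The result now follows from Propositions~\ref{prop:lip} and~\ref{prop:exist} and Theorem~\ref{thm:comp}, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Under the superlinear growth assumed in \cite{AC}, Lemma~\ref{lem:super} also gives continuity at $t=0$, and we recover \cite[Theorem~4.11]{AC}.
\end{remark}

\appendix

\section{Drifts and flows}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
The absolutely continuous paths $H$ on $[t,r]$ with $H_t=0$ and $|\dot H|\le m$ form a complete metric space under $\|\cdot\|_1$. Let $Z^H$ solve \eqref{eq:RDE} from $z$, and define $\cM H=\int_t^\cdot G_s(Z^H_s)\,\rd s$. By \eqref{eq:lip} with $q=1$,
$$\|\cM H-\cM\bar H\|_{1;[t,s]}\le C\int_t^sm_\tau\|H-\bar H\|_{1;[t,\tau]}\,\rd\tau.$$
The $j$th iterate of $\cM$ thus has Lipschitz constant at most $(CM)^j/j!$, so $\cM$ has a unique fixed point. Let $H,H'$ be the fixed points for the two sets of data, and let $\Delta$ be the bracket on the right side of the claimed estimate. Then \eqref{eq:lip} gives
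$$\|H-H'\|_{1;[t,s]}\le\Delta+C\int_t^sm_\tau\big(\Delta+\|H-H'\|_{1;[t,\tau]}\big)\,\rd\tau.$$
By Gr\"onwall's inequality, $\|H-H'\|_1\le C\Delta$. We conclude by applying \eqref{eq:lip} to the system with coefficient $(V,\psi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
For smooth $\zeta$, the chain rule gives
$$\phi_r^{-1}(Z_r)-\phi_t^{-1}(Z_t)=\int_t^rD(\phi_s^{-1})(Z_s)\dot H_s\,\rd s.$$
By Proposition~\ref{prop:FV}, this identity passes to the limit when $\bmz$ is approximated by smooth paths with $H$ fixed. This proves the formula for $\dot Y$. The flow associated with $(V,\psi)$ is $(y,y')\mapsto(\phi_t(y),y'+\Psi_t(y))$. Proposition~\ref{prop:FV}(ii) for this flow gives the regularity of $\Psi$, and the last component of the identity above gives the formula for the integral.
\end{proof}

\end{document}
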